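\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\qsim}{\sim_{\mathbb{Q}}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Affine cones over log del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a quasi-homogeneous log terminal threefold singularity to admit a non-trivial $\mathbb{G}_a$-action. It decides which log del Pezzo surfaces, of any index and Picard rank, contain anticanonical polar cylinders. As applications, smooth cubic surfaces are the only log del Pezzo surfaces of degree at least $3$ without such cylinders, and every log del Pezzo surface of degree greater than $9/8$ without them is K-stable.

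\medskip
\noindent\textbf{Keywords.} affine cone, $\alpha$-invariant, cylinder, $\mathbb{G}_a$-action, K-stability, log del Pezzo surface, special divisor.
\end{abstract}

The ground field $\Bbbk$ is algebraically closed and has characteristic $0$.

\section{Introduction}
\label{sec:intro}

A normal affine surface with a good $\mathbb{G}_m$-action admits a non-trivial $\mathbb{G}_a$-action exactly when it is a quotient of the plane by a cyclic group (\cite{Mi81}, \cite{FZ05}). Looking for a counterpart in dimension three, H.~Flenner and M.~Zaidenberg asked whether the cone over the Fermat cubic surface admits such an action (\cite[Question~2.22]{FZ03}). I.~Cheltsov, J.~Park and J.~Won proved that it does not (\cite{CPW16a}). The cubic cone was a test case for the following question.
\begin{center}
\begin{minipage}{.8\linewidth}
\emph{Which quasi-homogeneous threefold singularities admit non-trivial $\mathbb{G}_a$-actions?}
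\end{minipage}
\end{center}
We answer it for $\mathbb{Q}$-Gorenstein singularities that are isolated or, more generally, log terminal outside the vertex.

By the work of T.~Kishimoto, Yu.~Prokhorov and M.~Zaidenberg (\cite{KPZ11}, \cite{KPZ13}), the question concerns cylinders in the surface of $\mathbb{G}_m$-orbits. We keep track of the multiple orbits by a boundary with \emph{standard} coefficients, i.e., coefficients of the form $1-\frac1m$ with $m\in\mathbb{N}$.

\begin{definition}
\label{definition:cylinder}
A \emph{log del Pezzo pair} is a projective klt surface pair $(S,\Delta)$ with standard coefficients such that $H=-(K_S+\Delta)$ is ample. If $\Delta=0$, then $S$ is a \emph{log del Pezzo surface}. An \emph{anticanonical polar cylinder} in $(S,\Delta)$ is an open subset
$$
U=S\setminus\Supp(D)\cong Z\times\mathbb{A}^1,
$$
where $D\qsim H$ is an effective $\mathbb{Q}$-divisor, $Z$ is an affine curve, and $\Supp(\Delta)\cap U$ is contained in $Z\times\{0\}$.
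\end{definition}

The answer has been known for Gorenstein surfaces.

\begin{theorem}
\label{theorem:du-Val}
A del Pezzo surface $S$ with at most du Val singularities has no anticanonical polar cylinder precisely in the following cases:
\begin{itemize}
\item $K_S^2=3$ and $S$ is smooth;
\item $K_S^2=2$ and all singular points are of type $\mathrm{A}_1$;
\item $K_S^2=1$ and all singular points are of types $\mathrm{A}_1$, $\mathrm{A}_2$, $\mathrm{A}_3$, $\mathrm{D}_4$.
\end{itemize}
\end{theorem}
\begin{proof}
See \cite[Theorem~1.5]{CPW16b}, which builds on \cite{KPZ11}, \cite{KPZ14} and \cite{CPW16a}.
\end{proof}

The case of arbitrary quotient singularities is posed as an open problem in \cite[Section~1]{CPPZ}. It has been settled for particular classes, such as the surfaces attached to Pham--Brieskorn threefolds (\cite{ChDu}) and weighted complete intersections of index one (\cite{KKW25}); see \cite{DKKW} for a recent account. The proofs start from the equations of the surfaces. Our criterion needs no equations, and rests on a notion from the theory of K-stability.

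Let $F$ be a prime divisor over $S$, possibly a curve on $S$. Let $g\colon\tilde S\to S$ be the birational morphism whose only exceptional curve is $F$, or the identity if $F\subset S$. We write $A(F)$ for the log discrepancy of $F$ with respect to $(S,\Delta)$, and $T(F)$ for the largest $t$ such that $g^*H-tF$ is pseudo-effective. Let $\tilde\Delta$ be the proper transform of $\Delta$, with $F$ omitted if it occurs there.

\begin{definition}
\label{definition:end}
The divisor $F$ is \emph{special} if it is the only log canonical place of a log canonical pair $(S,\Delta+\lambda D)$, where $D\qsim H$ is effective and $0<\lambda<1$. In this case let
$$
g^*H-T(F)F=P+N
$$
be the Zariski decomposition, and let $\phi\colon\tilde S\to\bar S$ contract $\Supp(N)$. Put $\bar F=\phi_*F$ and $\bar\Delta=\phi_*\tilde\Delta$. We call $(\bar S,\bar\Delta+\bar F)$ the \emph{end} of $F$. The end is
\begin{itemize}
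\item \emph{ruled} if $P\not\equiv0$;
\item \emph{cyclic} if $P\equiv0$ and the different $\Diff_{\bar F}(\bar\Delta)$ is supported at no more than two points;
\item \emph{Platonic} if $P\equiv0$ and this different is supported at three points.
\end{itemize}
\end{definition}

We will see in Section~\ref{sec:preliminaries} that $\phi$ exists and that there are no other cases. The main result of this article is the following.

\begin{theorem}
\label{theorem:main}
A log del Pezzo pair contains an anticanonical polar cylinder if and only if some special divisor over it has a ruled or cyclic end.
\end{theorem}

Now let $R=\bigoplus_{n\geqslant0}R_n$ be a finitely generated normal domain of dimension three with $R_0=\Bbbk$, and suppose that the degrees of its homogeneous elements generate $\mathbb{Z}$. Put $X=\operatorname{Spec}R$ and $S=\operatorname{Proj}R$. Let $\Delta=\sum(1-\frac1{m_i})\Delta_i$, where $m_i$ is the order of the stabilizer in $\mathbb{G}_m$ over a general point of the curve $\Delta_i$.

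\begin{corollary}
\label{corollary:threefolds}
Suppose that $X$ is $\mathbb{Q}$-Gorenstein and log terminal outside its vertex. Then $X$ admits a non-trivial $\mathbb{G}_a$-action if and only if $(S,\Delta)$ is a log del Pezzo pair and some special divisor over it has a ruled or cyclic end.
\end{corollary}

\begin{remark}
\label{remark:degeneration}
Let $\Delta=0$. By a theorem of Z.~Zhuang (\cite[Theorem~4.12]{Xu}), special divisors are exactly those that induce special test configurations of $S$ (cf. \cite{Pe}). The end describes one of the two extremal fixed components of the central fiber. In the three cases of Definition~\ref{definition:end}, this component is a curve, a cyclic quotient point and a non-cyclic quotient point, respectively. So the condition that governs dimension two also governs dimension three, once it is imposed on the degenerations of $S$.
\end{remark}

\begin{example}
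\label{example:ends}
A line on a smooth quartic del Pezzo surface is special, with $A=1$ and $T=\frac32$. Its end is $\mathbb{P}^2$ with a conic, so it is cyclic. On a smooth cubic surface, the blow up of an Eckardt point has $A=2$ and $T=3$, and its end has three singular points of orders $2,2,2$ on $\bar F$. The weighted blow up of the cusp of a tangent hyperplane section has $A=5$ and $T=6$, and the orders are $2,3,3$. The last two ends are Platonic.
\end{example}

For log del Pezzo surfaces the criterion can be made effective. In large degree the answer is explicit.

\begin{theorem}
\label{theorem:degree-three}
A log del Pezzo surface $S$ with $K_S^2\geqslant3$ contains an anticanonical polar cylinder unless it is a smooth cubic surface.
\end{theorem}

In small degree, only divisors of bounded log discrepancy matter.

\begin{theorem}
\label{theorem:effective}
A log del Pezzo surface $S$ with $K_S^2<3$ contains an anticanonical polar cylinder if and only if some special divisor $F$ with $A(F)\leqslant8$ has a ruled or cyclic end.
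\end{theorem}

If such an $F$ is a curve on $S$, then $-K_S\cdot F<K_S^2$. Otherwise it appears after a bounded number of blow ups of the minimal resolution of $S$. For a given surface, it is therefore enough to compute Zariski decompositions for finitely many families of divisors.

Recall that $\alpha(S)$ is the infimum of the log canonical thresholds of effective anticanonical $\mathbb{Q}$-divisors. If $\alpha(S)\geqslant1$, then $S$ has no anticanonical polar cylinder (\cite[Theorem~1.26]{CPPZ}). Theorem~\ref{theorem:main} gives a bound in the opposite direction.

\begin{theorem}
\label{theorem:inequalities}
Let $S$ be a log del Pezzo surface of degree $d=K_S^2$ without anticanonical polar cylinders. Then
\begin{enumerate}
\item $\alpha(S)\geqslant 1-\dfrac1{\sqrt{2d}}$;
\item $\sqrt d\leqslant\dfrac1{\sqrt2}+\dfrac2{\sqrt{|G|}}$, where $G$ is the local fundamental group of any point of $S$;
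\item $S$ is K-stable if $d>\dfrac98$.
\end{enumerate}
\end{theorem}

The first inequality is an equality for the double cover of $\mathbb{P}^2$ branched along four general lines. The second one bounds the singularities, so \cite{Al} yields

\begin{corollary}
\label{corollary:bounded}
For every $\epsilon>0$, the log del Pezzo surfaces of degree at least $\frac12+\epsilon$ without anticanonical polar cylinders form a bounded family.
\end{corollary}

It was conjectured in \cite[Conjecture~1.32]{CPPZ} that a Fano variety without anticanonical polar cylinders is K-polystable. This fails already for surfaces (\cite{KKW24}). The third assertion of Theorem~\ref{theorem:inequalities} shows that the conjecture does hold for all surfaces of degree greater than $\frac98$.

We do not claim that the constants $8$ and $\frac98$ are optimal. Cones that are not $\mathbb{Q}$-Gorenstein, and cones of dimension four or more, are not treated here.

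\bigskip

As in \cite{KPZ14} and \cite{CPW16a}, we start from the fact that the boundary $D$ of a cylinder is not log canonical. We then extract a divisor that computes the log canonical threshold of $D$ and run a minimal model program, in the spirit of S.~Keel and J.~McKernan (\cite{KeMc}). The new point is that, at a suitable step of this program, the extracted divisor becomes a fiber of an $\mathbb{A}^1$-fibration on an \emph{affine} surface, unless it is the section at infinity. It then carries at most two points of the different, and no new ones appear later. The alternative between cylinders and Platonic triples goes back to M.~Miyanishi and S.~Tsunoda (\cite{MT}).

Section~\ref{sec:preliminaries} describes the program. The two implications of Theorem~\ref{theorem:main} are proved in Sections~\ref{sec:construction} and~\ref{sec:necessity}. Theorems~\ref{theorem:degree-three} and~\ref{theorem:inequalities} are proved in Section~\ref{sec:Platonic}, and Theorem~\ref{theorem:effective} in Section~\ref{sec:effective}. Appendix~\ref{sec:cones} derives Corollary~\ref{corollary:threefolds}.

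\section{Preliminaries}
\label{sec:preliminaries}

Let $(S,\Delta)$ be a log del Pezzo pair. The projective birational models of $S$ that we use are rational surfaces with rational singularities. They are therefore $\mathbb{Q}$-factorial, and numerical equivalence on them agrees with $\mathbb{Q}$-linear equivalence.

\begin{lemma}
\label{lemma:adjunction}
Let $F$ be an irreducible curve on a $\mathbb{Q}$-factorial surface $V$, and let $\Gamma$ be an effective $\mathbb{Q}$-divisor that does not contain $F$.
\begin{enumerate}
\item The pair $(V,F+\Gamma)$ is plt near a point $o\in F$ if and only if $F$ is smooth at $o$ and the coefficient of $o$ in $\Diff_F(\Gamma)$ is less than $1$.
\item If this holds and $\Gamma$ has standard coefficients, then the pair is formally isomorphic at $o$ to
$$
\left(\mathbb{A}^2,\ \{x_1=0\}+\left(1-\tfrac1m\right)\{x_2=0\}\right)\big/\mu_n,
$$
where $\mu_n$ acts diagonally, and freely outside the origin. The coefficient of $o$ in the different is $1-\frac1{mn}$.
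\item If $(V,F)$ is plt, $F$ is complete, and the singular points of $V$ on $F$ have orders $n_i$, then $F^2\in\mathbb{Z}+\sum\frac{q_i}{n_i}$ for some $q_i$ coprime to $n_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
See \cite[Chapter~2]{Pr} or \cite[Sections~3.3 and~4.1]{Ko13}.
\end{proof}

Special divisors are produced by the usual tie-breaking argument.

\begin{lemma}
\label{lemma:tie}
Let $D\qsim H$ be an effective $\mathbb{Q}$-divisor whose log canonical threshold $\lambda$ with respect to $(S,\Delta)$ is less than $1$. Then there is a special divisor $F$ with $A(F)=\lambda\ord_F(D)$. In particular, $A(F)/T(F)\leqslant\lambda$.
\end{lemma}
\begin{proof}
Let $\pi\colon W\to S$ be a log resolution. Denote by $F_i$ its exceptional curves and the proper transforms of the components of $\Delta+D$. The class $\pi^*H-\sum e_iF_i$ is ample for all $(e_i)$ in a non-empty open set of positive vectors. Choose a general rational $(e_i)$ in this set, and a general effective $\mathbb{Q}$-divisor $M$ with small coefficients in the corresponding class. Put
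$$
D_\epsilon=(1-\epsilon)D+\epsilon\,\pi_*\Big(M+\sum e_iF_i\Big)\qsim H.
$$
For small $\epsilon>0$, the numbers $A(F_i)/\ord_{F_i}(D_\epsilon)$ are pairwise distinct. The smallest one is less than $1$ and is attained at a divisor $F$ that computes $\lambda$. This $F$ is the only log canonical place at the threshold of $D_\epsilon$.
\end{proof}

For the rest of the section, fix a special divisor $F$, and write $A=A(F)$, $T=T(F)$ and $\tau=T-A$. Then $\tau>0$, and the divisor
$$
L=-(K_{\tilde S}+\tilde\Delta+F)=g^*H-AF
$$
is big.

Take $D$ and $\lambda$ as in Definition~\ref{definition:end}. For $\lambda'$ slightly smaller than $\lambda$, the pair $(S,\Delta+\lambda'D)$ is klt and its crepant pull-back to $\tilde S$ has an effective boundary. Hence $\tilde S$ is of Fano type. It follows that nef divisors on $\tilde S$ are semiample, that $T$ is rational, and that the Zariski decomposition
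$$
g^*H-tF=P_t+N_t,\qquad 0\leqslant t\leqslant T,
$$
is continuous and piecewise affine in $t$. Its break points are rational and finite in number.

Since $g^*H$ is nef, we have $N_t\leqslant\frac t{t'}N_{t'}$ for $t\leqslant t'$. The definition of $T$ shows that $F\not\subset\Supp(N_T)$. Thus $N_t$ increases with $t$ and never contains $F$. Put $\ell(t)=P_t\cdot F$. By \cite[Theorem~6.4]{LM}, the function $\ell$ is concave and
\begin{equation}
\label{equation:volume}
\vol(g^*H-tF)=2\int_t^T\ell(s)\,ds.
\end{equation}
In particular, $\ell$ is positive on $(0,T)$.

\begin{lemma}
\label{lemma:models}
For every rational $t\in[0,T]$ there is a contraction $\phi_t\colon\tilde S\to S_t$ of $\Supp(N_t)$. Let $F_t$ and $\Delta_t$ be the images of $F$ and $\tilde\Delta$, and put $\Theta_t=\Diff_{F_t}(\Delta_t)$.
\begin{enumerate}
\item If $t\in(0,T)$ is not a break point, then $\phi_{t*}P_t$ is ample.
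\item The pair $(S_t,\Delta_t+F_t)$ is plt, and $F_t\cong F\cong\mathbb{P}^1$.
\item As divisors on $F$, we have $\Theta_A=\Theta_0+N_A|_F$, and $\Theta_{t'}\leqslant\Theta_t$ whenever $A\leqslant t\leqslant t'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $t\in(0,T)$ is not a break point. For $s$ near $t$ we can write
$$
P_s=(g^*H+N')-s(F+N''),
$$
where $N'$ and $N''$ are supported on $\Supp(N_t)$ and both brackets are orthogonal to its components. The divisor $N'$ is effective because $g^*H$ is nef. Let $C\not\subset\Supp(N_t)$ be a curve with $P_t\cdot C=0$. The affine function $P_s\cdot C$ is non-negative near $t$, so it vanishes identically. Then $g^*H\cdot C=0$, i.e., $C=F$. This contradicts $\ell(t)>0$.

Therefore $P_t$ defines the required contraction, and the first assertion holds. If $t$ is a break point or $t=T$, then $N_t$ has the same support as $N_{t-\epsilon}$. Finally, $S_0=\tilde S$.

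Add to $\Delta+\lambda D$ a general effective $\mathbb{Q}$-divisor in the class $(1-\lambda)H$, and pull back to $\tilde S$. We obtain a plt pair $(\tilde S,\tilde\Delta+F+\Gamma)$ with $\Gamma\geqslant0$ and $\mathbb{Q}$-trivial log canonical class. It is crepant to its image on $S_t$, and $F$ is not contracted. Hence $(S_t,\Delta_t+F_t)$ is plt and $F_t$ is smooth. Moreover,
\begin{equation}
\label{equation:degree-Theta}
\deg(K_F+\Theta_A)=-\ell(A)<0,
\end{equation}
so $F$ is rational.

Put $L_t=\phi_{t*}L$. Restricting $L=\phi_A^*L_A+N_A$ to $F$ gives $\Theta_A=\Theta_0+N_A|_F$. Let $A\leqslant t\leqslant t'$, and let $\psi\colon S_t\to S_{t'}$ be the induced morphism. The divisor $L_t=\phi_{t*}P_t+(t-A)F_t$ is $\psi$-nef. By the negativity lemma, $L_t=\psi^*L_{t'}-\Omega$ with $\Omega$ effective and $\psi$-exceptional. Hence $\Theta_t=\Theta_{t'}+\Omega|_{F_t}$.
\end{proof}

The end of $F$ is $(S_T,\Delta_T+F_T)$. The non-zero coefficients of every $\Theta_t$ are at least $\frac12$. By \eqref{equation:degree-Theta}, the divisors $\Theta_A$ and $\Theta_T$ are supported at no more than three points. So the list in Definition~\ref{definition:end} is complete.

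\section{Ruled and cyclic ends}
\label{sec:construction}

In this section we construct cylinders. We keep the notation of Section~\ref{sec:preliminaries}.

\begin{lemma}
\label{lemma:fibration}
Let $V$ be a normal projective surface fibered over a curve, with connected general fiber $f$. Let $E$ be a curve on $V$, and let $\Gamma$ be a boundary with standard coefficients that does not contain $E$. Suppose that $E\cdot f>0$ and $(K_V+\Gamma+E)\cdot f<0$. Then the complement of $E$ and of any sufficiently large finite set of fibers is isomorphic to $Z\times\mathbb{A}^1$, in such a way that it meets $\Supp(\Gamma)$ inside $Z\times\{0\}$.
\end{lemma}
\begin{proof}
We must have $f\cong\mathbb{P}^1$, $E\cdot f=1$ and $\Gamma\cdot f<1$. The coefficients of $\Gamma$ are at least $\frac12$, so its horizontal part is either zero or supported on one section. It remains to trivialize the fibration and these sections over an open subset of the base.
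\end{proof}

\begin{lemma}
\label{lemma:ruled}
If the end of $F$ is ruled, then $(S,\Delta)$ contains an anticanonical polar cylinder.
\end{lemma}
\begin{proof}
The divisor $\bar P=\phi_*P_T$ is semiample, non-zero and not big. It defines a fibration $\bar S\to\mathbb{P}^1$. Let $f$ be a general fiber. Since $\bar P+\epsilon\bar F=\phi_*P_{T-\epsilon}$ is ample for small $\epsilon>0$, we have $\bar F\cdot f>0$. Also
$$
-(K_{\bar S}+\bar\Delta+\bar F)\cdot f=(\bar P+\tau\bar F)\cdot f>0.
$$
Apply Lemma~\ref{lemma:fibration} with $E=\bar F$. Choose the fibers $f_1,\ldots,f_r$ so that they also contain the images of all $\phi$-exceptional curves. Then $\bar P\qsim c\sum f_i$ for some $c>0$, and
$$
\tilde D=TF+N_T+c\sum\phi^*f_i\qsim g^*H.
$$
This divisor is the pull-back of $D=g_*\tilde D$, and $S\setminus\Supp(D)\cong\bar S\setminus(\bar F\cup\bigcup f_i)$.
\end{proof}

The next argument is a toric form of the classical construction of rulings on surfaces completed by a chain of rational curves (\cite{Gi}).

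\begin{lemma}
\label{lemma:cyclic}
If the end of $F$ is cyclic, then $(S,\Delta)$ contains an anticanonical polar cylinder.
\end{lemma}
\begin{proof}
Fix a rational $t$ slightly smaller than $T$. Then $\phi_*P_t\equiv(T-t)\bar F$, so $\bar F$ is ample. Choose distinct points $o,o'\in\bar F$ such that $\Supp(\Theta_T)\subset\{o,o'\}$.

Use the coordinates of Lemma~\ref{lemma:adjunction} at $o$. Let $\hat S\to\bar S$ be the weighted blow up whose weights $a$ and $b$ on $x_1$ and $x_2$ satisfy $\frac ab=n\bar F^2$. Let $E$ be its exceptional curve, and let $\hat F$ and $\hat\Delta$ be the proper transforms. Then
$$
\hat F^2=\bar F^2-\frac a{nb}=0.
$$
At the point $\hat F\cap E$, the divisor $\hat F+E$ is the toric boundary, and $\hat\Delta$ does not pass through this point. If $\theta<1$ is the coefficient of $o'$ in $\Theta_T$, then
$$
(K_{\hat S}+\hat\Delta+E+\hat F)\cdot\hat F=-2+1+\theta<0.
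$$
In particular, $K_{\hat S}\cdot\hat F<0$. By the Riemann--Roch formula, some multiple $m\hat F$ is a fiber of a fibration $\hat S\to\mathbb{P}^1$. Lemma~\ref{lemma:fibration} applies to this fibration and to $E$.

Choose fibers $f_1=m\hat F,f_2,\ldots,f_r$ as in that lemma, so that their images $\bar f_i$ on $\bar S$ contain the images of all $\phi$-exceptional curves. Since $\bar f_i\equiv m\bar F$, we have
$$
\tilde D=tF+N_t+\frac{T-t}{rm}\sum\phi^*\bar f_i\qsim g^*H.
$$
For $D=g_*\tilde D$ we obtain $S\setminus\Supp(D)\cong\hat S\setminus(E\cup\bigcup f_i)$.
\end{proof}

\section{The proof of Theorem~\ref{theorem:main}}
\label{sec:necessity}

Lemmas~\ref{lemma:ruled} and~\ref{lemma:cyclic} give one implication. For the other, let
$$
U=S\setminus\Supp(D)\cong Z\times\mathbb{A}^1
$$
be an anticanonical polar cylinder. Write $\Delta|_U=\delta\,\Sigma$, where $\Sigma=Z\times\{0\}$ and $0\leqslant\delta<1$. Let $E$ be the divisor over $S$ given by $Z\times\{\infty\}\subset Z\times\mathbb{P}^1$.

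\begin{lemma}[cf. \cite{KPZ14}, \cite{CPW16a}]
\label{lemma:infinity}
We have $\ord_E(D)=T(E)=A(E)+1-\delta$.
\end{lemma}
\begin{proof}
Let $\pi\colon W\to S$ be a resolution that is an isomorphism over $U$ and on which the projection to $Z$ extends to a morphism. Its general fiber $f$ meets $W\setminus U$ transversally at a single point, and this point lies on $E$. Since $K_W\cdot f=-2$, we obtain
\begin{equation}
\label{equation:fiber}
-\pi^*(K_S+\Delta)\cdot f=2-(1-A(E))-\delta.
\end{equation}
For every effective $D'\qsim H$ we have $\ord_E(D')\leqslant\pi^*D'\cdot f=\pi^*H\cdot f$, with equality for $D'=D$.
\end{proof}

Thus $(S,\Delta+D)$ is not log canonical. By Lemma~\ref{lemma:tie}, there is a special divisor $F$ such that
\begin{equation}
\label{equation:beyond}
\ord_F(D)>A(F).
\end{equation}
We show that its end is not Platonic.

Since $S$ is rational, $Z$ is a proper open subset of $\mathbb{P}^1$. Let $z\colon S\dashrightarrow\mathbb{P}^1$ be the projection, and let $C_a$ be the member of the corresponding pencil over $a\in\mathbb{P}^1$. If $b\notin Z$, then $C_b\subset\Supp(D)$. Hence, for every $a$ and every small $\epsilon>0$, the divisor
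\begin{equation}
\label{equation:move}
D+\epsilon(C_a-C_b)\qsim H
\end{equation}
is effective, and its complement is the cylinder over $Z\setminus\{a\}$.

\begin{lemma}
\label{lemma:horizontal}
If $F=E$, then the end of $F$ is ruled.
\end{lemma}
\begin{proof}
All the divisors \eqref{equation:move} have order $T(E)$ along $E$. So the class $g^*H-T(F)F$ contains more than one effective $\mathbb{Q}$-divisor. Its positive part cannot be numerically trivial.
\end{proof}

\emph{From now on we suppose that $F\neq E$.}
\medskip

The center of $F$ lies outside $U$ by \eqref{equation:beyond}. A divisor over $S$ that dominates $\mathbb{P}^1$ either equals $E$ or meets $U$. Therefore $z$ maps $F$ to a point $z_0$.

Using \eqref{equation:move}, we shrink $Z$ so that it omits $z_0$ and some other point $b$. Adding a small multiple of $C_{z_0}-C_b$, of either sign, then changes $\ord_F(D)$ without changing $\Supp(D)$. None of these operations destroys \eqref{equation:beyond}. So we may assume that
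$$
t=\ord_F(D)
$$
satisfies $A(F)<t<T(F)$ and is not a break point.

By Lemma~\ref{lemma:models}, the effective divisor $\phi_{t*}(g^*D-tF)$ is ample on $S_t$. Its complement $V$ is a normal \emph{affine} surface. The prime divisors on $V$ are those on $U$ together with $F_t\cap V$.

The following is an orbifold version of Miyanishi's description of the fibers of an $\mathbb{A}^1$-fibration (\cite{Mi81}).

\begin{lemma}
\label{lemma:vertical}
The curve $F_t\cap V$ is isomorphic to $\mathbb{A}^1$ and contains at most one point of $\Supp(\Theta_t)$.
\end{lemma}
\begin{proof}
The curve $Z^+=Z\cup\{z_0\}$ is affine. Blow up $Z^+\times\mathbb{P}^1$ over $z_0$ until $F$ appears, and then contract all the other components of the fiber over $z_0$. We obtain a surface $V^+$ with rational singularities that is projective over $Z^+$. Its fiber over $z_0$ is a multiple $mF$ of a smooth rational curve. We use the letters $E$ and $\Sigma$ for the two sections on $V^+$.

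All fibers are irreducible, so $E$ is relatively ample and $V^+\setminus E$ is affine. The normal affine surfaces $V$ and $V^+\setminus E$ have the same function field and the same prime divisors. Each coordinate ring is the intersection of the valuation rings of these divisors. Hence $V=V^+\setminus E$. The section $E$ meets $F$ at a single point $o$, so $F_t\cap V\cong\mathbb{A}^1$.

Put $\Theta=\Diff_F(E+\delta\Sigma)$ on $V^+$. Then
$$
\deg\Theta-2=(K_{V^+}+F+E+\delta\Sigma)\cdot F=\frac{\delta-1}m<0.
$$
The pair is not plt at $o$, since two curves with coefficient $1$ meet there. By Lemma~\ref{lemma:adjunction}, the coefficient of $o$ in $\Theta$ is at least $1$. Thus the rest of $\Theta$ has degree less than $1$. It coincides with $\Theta_t|_V$, whose non-zero coefficients are at least $\frac12$.
\end{proof}

Consequently, $\Theta_t$ is supported at no more than two points. Since $t>A(F)$, Lemma~\ref{lemma:models} gives $\Theta_T\leqslant\Theta_t$. The end of $F$ is therefore not Platonic, and Theorem~\ref{theorem:main} is proved.

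\section{Platonic ends}
\label{sec:Platonic}

In this section and the next one, $\Delta=0$ and $d=K_S^2$. We call $(n_1,n_2,n_3)$ a Platonic triple if all $n_i\geqslant2$ and
$$
\chi=\frac1{n_1}+\frac1{n_2}+\frac1{n_3}-1>0.
$$

\begin{lemma}
\label{lemma:arithmetic}
Let $(V,F)$ be a plt pair with $F\cong\mathbb{P}^1$. If the orders of the singular points on $F$ form a Platonic triple, then $F^2\in\chi\mathbb{Z}$.
\end{lemma}
\begin{proof}
The triples are $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$, with $\chi=\frac1n$, $\frac16$, $\frac1{12}$ and $\frac1{30}$. In each case the claim follows from the last assertion of Lemma~\ref{lemma:adjunction}.
\end{proof}

\begin{lemma}
\label{lemma:Platonic}
Suppose that a special divisor $F$ has a Platonic end. Then $\tau\bar F^2=\chi\leqslant\frac12$ and $\frac1\tau\in\mathbb{N}$. Moreover, for $0\leqslant t\leqslant T$,
$$
\ell(t)\leqslant\bar F^2\,(T-t)\qquad\text{and}\qquad\vol(g^*H-tF)\leqslant\chi\tau\left(\frac{T-t}\tau\right)^2.
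$$
\end{lemma}
\begin{proof}
We have $-(K_{\bar S}+\bar F)\equiv\tau\bar F$, so adjunction gives $\tau\bar F^2=\chi$. Then $\frac1\tau\in\mathbb{N}$ by Lemma~\ref{lemma:arithmetic}. The concave function $\ell(t)$ equals $\bar F^2(T-t)$ near $T$, so it lies below this line everywhere. The last inequality follows from \eqref{equation:volume}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:inequalities}]
By Theorem~\ref{theorem:main}, every special divisor has a Platonic end. Lemma~\ref{lemma:Platonic} with $t=0$ gives $d\leqslant\frac12(T/\tau)^2$, i.e.,
$$
\frac AT\geqslant1-\frac1{\sqrt{2d}}.
$$
The first assertion now follows from Lemma~\ref{lemma:tie}.

Consider a point of $S$ of the form $\mathbb{A}^2/G$. The order of vanishing at the origin of $\mathbb{A}^2$ is a valuation with log discrepancy $2$. Vanishing to order $k$ imposes $\frac{k^2}{2|G|}+O(k)$ conditions on functions on $S$. So there are effective anticanonical $\mathbb{Q}$-divisors whose order exceeds any given number less than $\sqrt{|G|d}$. Hence $\alpha(S)\leqslant2/\sqrt{|G|d}$. Together with the first assertion, this gives the second.

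Suppose that $S$ is not K-stable. By \cite{LX}, it has a non-trivial special test configuration with non-positive Futaki invariant. The associated divisor $F$ is special in our sense (\cite[Theorem~4.12]{Xu}), and by \cite{Fu} it satisfies
$$
A\leqslant\frac1d\int_0^T\vol(g^*H-tF)\,dt=\frac{\int_0^Tt\,\ell(t)\,dt}{\int_0^T\ell(t)\,dt}.
$$
Thus the half-plane $t\geqslant A$ contains the barycenter of the convex region under the graph of $\ell$. Such a half-plane contains at least $\frac49$ of the area (\cite{Gr}). Using \eqref{equation:volume} and Lemma~\ref{lemma:Platonic}, we obtain
$$
\frac49\,d\leqslant\vol(g^*H-AF)\leqslant\chi\tau\leqslant\frac12.
$$
Therefore $d\leqslant\frac98$.
\end{proof}

For Theorem~\ref{theorem:degree-three} we need one more observation.

\begin{lemma}
\label{lemma:one-third}
If $d\geqslant3$ and $S$ has a singular point of type $\frac13(1,1)$, then $\alpha(S)<\frac23$.
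\end{lemma}
\begin{proof}
Let $\pi\colon S'\to S$ be the minimal resolution of this point, with exceptional curve $\Gamma$. Since $A(\Gamma)=\frac23$, it is enough to show that
$$
M=\pi^*H-\Gamma=-K_{S'}-\tfrac43\Gamma
$$
is big. We have $M^2=d-3\geqslant0$ and $M\cdot\pi^*H>0$, so $M$ is pseudo-effective. If it is not big, its Zariski decomposition shows that it is nef with $M^2=0$. The surface $S'$ is of Fano type, so $M$ then defines a fibration with rational general fiber $f$. This gives $0=M\cdot f=2-\frac43\,\Gamma\cdot f$, which is impossible for an integer $\Gamma\cdot f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:degree-three}]
By Theorem~\ref{theorem:du-Val}, we may assume that $S$ has a singular point that is not du Val. Suppose that $S$ contains no anticanonical polar cylinder.

Since $\frac1{\sqrt2}+1<\sqrt3$, Theorem~\ref{theorem:inequalities} shows that all local fundamental groups have order at most $3$. So $S$ has a point of type $\frac13(1,1)$. By Lemmas~\ref{lemma:one-third} and~\ref{lemma:tie}, there is a special divisor $F$ with $A<\frac23T$, i.e., $T<3\tau$. Its end is Platonic, and Lemma~\ref{lemma:Platonic} gives
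$$
3\leqslant d\leqslant\chi\tau\left(\frac T\tau\right)^2<9\chi\tau.
$$
This forces $\chi=\frac12$ and $\tau=1$. Then $\bar F^2=\frac12$ and $\sqrt6\leqslant T<3$, so that $1<A<2$.

In particular, $F$ is $g$-exceptional. On $\tilde S$ we have $-AF^2=L\cdot F=2-\deg\Theta_0\leqslant2$. Hence
$$
\ell(t)\leqslant(g^*H-tF)\cdot F\leqslant\frac{2t}A.
$$
We also have $\ell(t)\leqslant\frac12(T-t)$. The graph of $\ell$ thus lies in a triangle with base $T=A+1$, and \eqref{equation:volume} yields
$$
d\leqslant\frac{(A+1)^2}{\frac A2+2}.
$$
The right-hand side increases with $A$ and equals $3$ at $A=2$. So $d<3$, a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{theorem:effective}}
\label{sec:effective}

Let $d<3$, and let $F$ be a special divisor with a ruled or cyclic end. By Theorem~\ref{theorem:main}, it suffices to find such a divisor with log discrepancy at most $8$. The different $\Theta_A$ is supported at no more than three points. We treat the case of three points first.

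\begin{lemma}
\label{lemma:three-points}
If $\Theta_A$ is supported at three points, then $A\leqslant8$.
\end{lemma}
\begin{proof}
We may assume that $A>1$. Then $F$ is $g$-exceptional, and $-AF^2=2-\deg\Theta_0$ on $\tilde S$. If $\Theta_0$ were supported at three points, Lemma~\ref{lemma:arithmetic} would give $A\leqslant1$. So $\Theta_0$ has coefficients $1-\frac1p$ and $1-\frac1q$ at two points, where $1\leqslant p\leqslant q$, and vanishes elsewhere. Since $-F^2\geqslant\frac1{pq}$, we obtain $A\leqslant p+q$.

Suppose that $p+q>8$. As $\Theta_0\leqslant\Theta_A$, the triple of $\Theta_A$ must be $(2,2,n)$ with $n\geqslant q\geqslant7$. One of its points of order $2$, say $o$, is then outside $\Supp(\Theta_0)$. The surface $S_A$ has a singularity of type $\mathrm{A}_1$ at $o$. Let $N^o$ be the part of $N_A$ lying over $o$. Lemma~\ref{lemma:models} gives $N^o\cdot F=\frac12$.

Let $e$ be the exceptional curve of the minimal resolution of $o$. On this resolution, the crepant boundary of $(S_A,F_A)$ is $F+\frac12e$. A component $C$ of $N^o$ has coefficient $1-a(C)>0$, where $a(C)$ is its log discrepancy with respect to $(S_A,F_A)$. We have $a(C)\in\frac12\mathbb{Z}$. We also have $a(C)\geqslant\frac12\ord_C(e)$, because $F+e$ has normal crossings. Hence $a(C)=\frac12$ and $\ord_C(e)=1$.

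So $N^o$ is obtained by pulling $\frac12e$ back to a common resolution and pushing it forward to $\tilde S$. A birational push-forward does not decrease self-intersection, so $L\cdot N^o=(N^o)^2\geqslant-\frac12$. Therefore
$$
3>d=g^*H\cdot(P_A+N_A)\geqslant g^*H\cdot N^o=(L+AF)\cdot N^o\geqslant\frac{A-1}2,
$$
and $A<7$.
\end{proof}

In the remaining case we replace $F$ by a curve on the minimal resolution $\pi\colon Y\to S$. The cycles that appear below are related to the acyclic cluster surfaces of \cite{Ma}.

\begin{lemma}
\label{lemma:cycle}
Suppose that $\Theta_A$ is supported at no more than two points. Then $|-K_Y|$ contains a reducible cycle $B$ of smooth rational curves, with a component $F'$ such that the chain $B-F'$ is not negative semi-definite.
\end{lemma}
\begin{proof}
Choose distinct points $o,o'\in F$ with $\Supp(\Theta_A)\subset\{o,o'\}$. The pair $(S_A,F_A)$ is plt, and $-(K_{S_A}+F_A)$ is nef and big. By \cite[Proposition~4.4.1]{Pr}, the $1$-complement $o+o'$ extends from $F_A$ to $S_A$. This means that there is an effective integral divisor $B^+\sim-K_{S_A}-F_A$ such that $(S_A,F_A+B^+)$ is log canonical and $\Diff_{F_A}(B^+)=o+o'$.

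Let $\omega$ be a rational $2$-form with divisor $-F_A-B^+$ on $S_A$. On $\tilde S$ its divisor is $-\tilde B$, where
$$
\tilde B=F+\phi_A^*B^++N_A\geqslant0.
$$
Its divisor on $Y$ is then $-B$, where $B$ is effective and supported on the full preimage of $g_*\tilde B$. The pair $(Y,B)$ is log canonical and has infinitely many log canonical places. An anticanonical curve on a smooth rational surface is connected. So $B$ is an irreducible nodal curve or a cycle of smooth rational curves.

Since $F$ is a log canonical place of $(Y,B)$, it is either a component of $B$ or the exceptional curve of a toric blow up of a node. Let $\hat Y$ be $Y$ in the first case and this blow up in the second. The divisor $\tilde B-F\sim L$ is big. Its pull-back to $\hat Y$ is supported on the components of the preimage of $B$ other than $F$. These components therefore support an effective $\mathbb{Q}$-divisor with positive self-intersection. If $F$ is a component of $B$, we are done.

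Otherwise let $p$ and $q$ be the weights of the blow up. If $B$ is irreducible, then $B^2=d$, and its proper transform has self-intersection $d-\frac{(p+q)^2}{pq}<0$. This is impossible. So $B=B_1+\cdots+B_n$ with $n\geqslant2$, where the components are numbered cyclically and the node lies in $B_1\cap B_n$.

For $x=\sum x_iB_i$ with $x_i\geqslant0$, write $x^2=Q(x)+2x_1x_n$, where $Q$ is the intersection form of the chain obtained by ignoring this node. The proper transform $\hat x$ satisfies
$$
\hat x^2=x^2-\frac{(px_1+qx_n)^2}{pq}\leqslant Q(x)-2x_1x_n.
$$
Suppose that both $B-B_1$ and $B-B_n$ are negative semi-definite. Then the chain $B_2+\cdots+B_{n-1}$ is negative definite. Let $k\geqslant1$ be the absolute value of its determinant, with $k=1$ if the chain is empty. Maximizing $Q$ over $x_2,\ldots,x_{n-1}$ gives
$$
Q(x)\leqslant\beta_1x_1^2+\beta_nx_n^2+\frac2k\,x_1x_n,
$$
where $\beta_1\leqslant0$ and $\beta_n\leqslant0$ by the two semi-definiteness assumptions. Then $\hat x^2\leqslant0$ for all $x$, a contradiction.
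\end{proof}

\begin{lemma}
\label{lemma:component}
The curve $F'$ of Lemma~\ref{lemma:cycle} is special, and its end is ruled or cyclic.
\end{lemma}
\begin{proof}
Put $C=B-F'$. By the Perron--Frobenius theorem, there is an effective $\mathbb{Q}$-divisor $\Lambda$ with support $C$ that intersects every component of $C$ positively. It is nef and big, and the curves orthogonal to it are disjoint from $C$. Subtracting a suitable small effective combination $\Omega$ of those curves makes it ample. Hence
$$
\Lambda\qsim\Omega+\eta\,\pi^*H+M,
$$
where $\eta>0$ and $M$ is a general effective ample $\mathbb{Q}$-divisor.

For small $\epsilon>0$, put $\Gamma=B+\epsilon(\Omega+M-\Lambda)$. Then $\Gamma$ is effective, the pair $(Y,\Gamma)$ is plt with $\lfloor\Gamma\rfloor=F'$, and $K_Y+\Gamma\qsim-\epsilon\eta\,\pi^*H$. So $F'$ is the only log canonical place of $(S,\pi_*\Gamma)$, and $\pi_*\Gamma\qsim(1-\epsilon\eta)H$. Thus $F'$ is special.

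Let $\bar B$ be the image of $B$ on the end $\bar S$ of $F'$. The pair $(\bar S,\bar B)$ is crepant to $(Y,B)$. Therefore
$$
\Diff_{\bar F'}(0)\leqslant\Diff_{\bar F'}(\bar B-\bar F')=C|_{F'},
$$
and the last divisor consists of two points.
\end{proof}

Every curve on $Y$ has log discrepancy at most $1$ with respect to $S$. Lemmas~\ref{lemma:three-points}, \ref{lemma:cycle} and~\ref{lemma:component} therefore prove Theorem~\ref{theorem:effective}.

\appendix

\section{Appendix}
\label{sec:cones}

Here we prove Corollary~\ref{corollary:threefolds}. By \cite{De}, we have $R=\bigoplus_{n\geqslant0}H^0(S,\lfloor nM\rfloor)$ for an ample $\mathbb{Q}$-divisor $M$ whose coefficient along each $\Delta_i$ has denominator $m_i$. The next lemma adapts the criterion of \cite{KPZ13} to the case $\Delta\neq0$.

\begin{lemma}
\label{lemma:cones}
The threefold $X$ admits a non-trivial $\mathbb{G}_a$-action if and only if there is an effective $D\qsim M$ such that $U=S\setminus\Supp(D)$ is isomorphic to $Z\times\mathbb{A}^1$, with $\Supp(\Delta)\cap U\subset Z\times\{0\}$.
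\end{lemma}
\begin{proof}
The complements of such divisors $D$ are the sets $\operatorname{Spec}(R_h)_0$, where $h\in R$ is homogeneous of positive degree. We use standard facts on locally nilpotent derivations (\cite{Fr}).

If $X$ admits an action, then $R$ has a non-zero homogeneous locally nilpotent derivation. Its kernel $B$ is graded and has transcendence degree two. A homogeneous local slice $s$ gives $R_h=B_h[s]$ for some homogeneous $h\in B$ of positive degree. After replacing $h$ by a multiple, we have $B_h=\mathcal{O}(Z)[u^{\pm1}]$, where $Z$ is an affine curve and $u$ is homogeneous of some degree $m>0$. The integers $m$ and $\deg s$ are coprime. Hence
$$
(R_h)_0=\mathcal{O}(Z)[w],\qquad w=s^mu^{-\deg s},
$$
and the stabilizers in $\mathbb{G}_m$ are trivial where $s\neq0$. This is the required cylinder.

Conversely, let $U=\operatorname{Spec}(R_h)_0=\operatorname{Spec}\mathcal{O}(Z)[w]$ be as in the statement. Passing to a principal open subset of $Z$ only changes $h$. So we may assume that $M|_U$ differs from $\frac am\{w=0\}$ by a principal divisor, with $a$ and $m$ coprime. Then $R_h$ is the algebra over $\mathcal{O}(Z)$ of the semigroup
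$$
\{(i,n)\in\mathbb{Z}^2\mid mi+an\geqslant0\}\cong\mathbb{Z}\times\mathbb{N}.
$$
Thus $R_h=\mathcal{O}(Z)[u^{\pm1}][s]$. The derivation $\partial/\partial s$ annihilates the unit $h$. For large $k$, the derivation $h^k\partial/\partial s$ preserves $R$ and is locally nilpotent.
\end{proof}

Suppose that $X$ is $\mathbb{Q}$-Gorenstein and log terminal outside its vertex. Then $(S,\Delta)$ is klt, and $-(K_S+\Delta)\qsim rM$ for some $r\in\mathbb{Q}$ (\cite{Wa}, \cite{Ko04}). If $X$ admits a non-trivial $\mathbb{G}_a$-action, apply formula \eqref{equation:fiber} to the cylinder of Lemma~\ref{lemma:cones}. That formula does not use ampleness, and its right-hand side is positive. So $r>0$, i.e., $(S,\Delta)$ is a log del Pezzo pair. When $r>0$, the cylinders of Lemma~\ref{lemma:cones} are exactly the anticanonical polar cylinders. Corollary~\ref{corollary:threefolds} now follows from Theorem~\ref{theorem:main}.

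\end{document}
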